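\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}{Assumption}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{From thermally activated slip on a lattice to the\\ continuum dynamics of curved dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a continuum model for curved dislocations from a stochastic lattice model of slip. The dislocations lie in one plane, interact through their long-range elastic stress, and may bend, merge and annihilate. We prove a non-asymptotic estimate for the uniform distance between the random slip and the solution of a nonlocal Hamilton--Jacobi equation. This equation is Orowan's law with an explicit mobility, which is anisotropic and, at low temperature, nonlinear. The dislocation cores may be much narrower than the distance between dislocations. In the nonlinear regime we find, up to a logarithmic factor, the core radius below which the lattice pins the dislocations and the continuum model fails. For straight dislocations no regularisation of the interaction is needed, and we obtain Head's equation with annihilation.
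\end{abstract}

\section{Introduction}

A metal yields because dislocations move through its crystal lattice. These defects are curves. They advance by thermally activated jumps of atomic size, and they exert forces on each other over macroscopic distances. Continuum theories of plasticity replace them by a density and postulate \emph{Orowan's law}: the rate of plastic slip is the product of this density and a velocity which depends on the stress.

Hudson, van Meurs and Peletier \cite{HMP} proposed to test such theories against stochastic lattice models by means of explicit estimates. They treated straight dislocations which never annihilate. Their limiting velocity is linear in the force, and their core radius can tend to zero only logarithmically. They left three directions open: annihilation with cores of atomic size, nonlinear mobility laws, and curved dislocations. For the last of these they had neither a microscopic model nor a method. Even for straight dislocations in a single plane, the recent numerical study \cite{HJM} regards a rigorous passage from the lattice to a density equation as out of reach. The underlying question is the following.
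\begin{quote}
\textit{Does the thermally activated motion of curved, interacting and annihilating dislocation lines obey a closed continuum equation, and if so, which one?}
\end{quote}

We answer this question for dislocations in one slip plane. Our microscopic model $(RW)$ is a Markov process for a lattice-valued slip $U$, whose level lines are the dislocations. We show that $U$ stays uniformly close to the solution of
\begin{equation}\label{CDD}
(CDD)\qquad \partial_t u=M(\nabla u)\,v_b\big(\sigma+\cI u\big),\qquad M(p)=\frac{|p_1p_2|}{|p_1|+|p_2|}.
\end{equation}
Here $\sigma$ is the applied stress, and the elastic stress $\cI u$ is given by an operator such as $-(-\Delta)^{1/2}$. The factor $M(\nabla u)$ is the local equilibrium density of those corners of the dislocation lines which can advance. For the jump rates of \cite{HMP}, the velocity law is $v_b(F)=\frac2b\sinh\frac{bF}2$, which becomes linear as $b\to0$.

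The estimate is explicit in the four parameters of \cite{HMP}:
\begin{enumerate}[label=(\roman*)]\itemsep0pt
\item the lattice spacing $\e$,
\item the number of dislocations $n$,
\item the inverse temperature $\beta$, which determines $b=\beta\e$, and
\item the core radius $\delta$.
\end{enumerate}
It applies in the dilute regime $n\ll1/\e$ and allows arbitrary microstructure in the initial state. For fixed $b>0$ it requires, up to a logarithm, that $\delta\gg\sqrt{\e/n}$. Our second theorem shows that this condition cannot be removed. For straight dislocations one may take $\delta=\e$.

\subsection{Setting}

\paragraph{Configuration space.}
Let $d\in\{1,2\}$ and $1/\e\in\N$. The slip plane is $\T^d=\R^d/\Z^d$, and its lattice is $\Lambda_\e=\e\Z^d/\Z^d$. Functions on these sets are identified with periodic functions. We write $x\sim y$ for nearest neighbours. A configuration is a map
\[
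U:\Lambda_\e\to n^{-1}\Z ,
\]
where $nU(x)$ counts the Burgers vectors by which the two halves of the crystal have slipped at $x$. This description goes back to \cite{KCO,AO}.

\paragraph{Dislocations.}
We call $\ell\in n^{-1}\Z$ a \emph{level}. The boundary of $\{U\ge\ell\}$ consists of dislocations. For $d=2$ these are lattice curves. For $d=1$ they are signed points, which represent straight parallel lines. Annihilation takes place when two components of $\{U\ge\ell\}$ merge or one disappears, so no separate collision rule is needed.

\subsection{Models of dislocation motion}

\subsubsection{Dislocation interaction energy}
Fix an even function $j\ge0$ on $\R^d\setminus\{0\}$ which is homogeneous of degree $-d-1$ and Lipschitz on the unit sphere. The macroscopic elastic stress is
\[
\cI u(x)=\mathrm{p.v.}\int_{\R^d}j(z)\big(u(x+z)-u(x)\big)\,dz .
\]
If $j(z)=|z|^{-d-1}$, then $\cI$ is a multiple of $-(-\Delta)^{1/2}$. An angular dependence of $j$ accounts for the difference between edge and screw segments.

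\begin{ass}\label{A1}
The lattice kernel $J_\delta$ is even, and for all $z\in\e\Z^d\setminus\{0\}$,
\[
0\le J_\delta(z)\le \mathsf C_J(\delta+|z|)^{-d-1},\qquad |J_\delta(z)-j(z)|\le \mathsf C_J\,\delta\,|z|^{-d-2}.
\]
\end{ass}
\noindent
One example is $J_\delta(z)=(|z|^2+\delta^2)^{-(d+1)/2}$. For $\delta=\e$, the unregularised kernel $J_\delta=j$ is another.

Sums over $z$ always run over $\e\Z^d\setminus\Z^d$. For a constant applied stress $\sigma\in\R$, the energy in thermal units is
\begin{align*}
\mathcal E(U)={}&\beta n\e^{1-d}\sum_{x\in\Lambda_\e}\Big[\frac{\e^{2d}}4\sum_zJ_\delta(z)\big(U(x+z)-U(x)\big)^2-\e^d\sigma U(x)\Big]\\
&+\gamma n\sum_{\{x,y\}:\,x\sim y}|U(x)-U(y)| .
\end{align*}
The last term charges a core energy $\gamma$ for each lattice segment of dislocation. Raising $U(x)$ from $\ell-\frac1n$ to $\ell$ lowers $\mathcal E$ by
\begin{equation}\label{gain}
g_\ell(x)=b\,F_\ell(x)+2\gamma\big(N_\ell(x)-d\big),\qquad b:=\beta\e,
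\end{equation}
where $N_\ell(x)=\#\{y\sim x:U(y)\ge\ell\}$, and
\[
F_\ell(x)=\sigma+\e^d\sum_zJ_\delta(z)\Big(U(x+z)-\ell+\frac1{2n}\Big)
\]
is the Peach--Koehler force.

\subsubsection{The spatially discrete random process $(RW)$}
At each site $x$ and for each level $\ell$, the value $U(x)$ jumps
\[
\text{from }\ell-\tfrac1n\text{ to }\ell\text{ at rate }\frac{\cR(g_\ell(x))}{\beta\e^2},\qquad
\text{from }\ell\text{ to }\ell-\tfrac1n\text{ at rate }\frac{\cR(-g_\ell(x))}{\beta\e^2}.
\]
The function $\cR>0$ is non-decreasing and locally Lipschitz, and
\begin{equation}\label{rate}
\cR(0)=1,\qquad \cR(g)=e^g\cR(-g),\qquad \cR(g)\le e^{g/2},\qquad |\cR'(g)|\le \mathsf C_\cR e^{|g|/2}.
\end{equation}
The second condition is detailed balance for $\mathcal E$. The Arrhenius law $\cR(g)=e^{g/2}$ of \cite{HMP} is admissible, as are the Glauber and Metropolis rates. The process does not explode, since $\max U$ increases and $\min U$ decreases at bounded rates.

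\subsubsection{The continuum model $(CDD)$}
The continuum model is \eqref{CDD} on $\T^d$, with $M(0)=0$, with $M(p)=|p|$ if $d=1$, and with
\[
v_b(F)=\frac{\cR(bF)-\cR(-bF)}b\quad(b>0),\qquad v_0(F)=F .
\]
For every initial datum $u_0\in C^2(\T^d)$ it has a unique viscosity solution, which is Lipschitz continuous; see Appendix~\ref{app}.

\subsubsection{Model parameters and standing assumptions}
We fix a final time $T$ and write $L=\log(1/\e)$.

\begin{ass}\label{A2}
We have $n\ge1$, $\e\le\delta\le1$, $1\le\beta\le b_0/\e$ for a fixed $b_0>0$, and $\gamma\ge8L$.
\end{ass}
\noindent
The last inequality makes the thermal creation of dislocations rare. In \cite{HMP,HJM}, creation is excluded from the model altogether.

A dislocation has to travel a certain distance before its drift dominates its thermal fluctuations. We use the following value for this distance:
\[
w=\frac L\beta\quad\text{if }d=1,\qquad w=\frac{\e L}{(\beta\e)^{1/3}}\quad\text{if }d=2 .
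\]
The parameters then enter our estimate through $b$ and the single number
\begin{equation}\label{zeta}
\zeta=\delta+\frac1n+\frac L\beta+nw+(d-1)\Big(\frac w{n\delta^2}+\frac{\log(1/\delta)}n\Big).
\end{equation}
By the \emph{data} we mean $d,j,\mathsf C_J,\mathsf C_\cR,b_0,\sigma,T$ and $u_0$.

\subsection{Main results}

\begin{thm}[$(RW)\leftrightarrow(CDD)$]\label{t:main}
Let Assumptions~\ref{A1} and~\ref{A2} hold. Let $u$ solve $(CDD)$ with $b=\beta\e$ and initial datum $u_0\in C^2(\T^d)$. Let $U$ evolve under $(RW)$ from an arbitrary deterministic configuration, and put $e_0=\max_{\Lambda_\e}|U(\cdot,0)-u_0|$.

There are constants $C,\alpha,\zeta_0>0$, depending only on the data, such that if $\zeta\le\zeta_0$, then with probability at least $1-\e$,
\[
\sup_{0\le t\le T}\ \max_{x\in\Lambda_\e}|U(x,t)-u(x,t)|\le e_0+C\zeta^\alpha+C\frac{\beta\e}{\log(1/\zeta)} .
\]
\end{thm}

The initial error is not amplified. Also, a small $e_0$ does not restrict the number of small loops or dipoles in the initial state.

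The next result shows that the term $w/(n\delta^2)$ in \eqref{zeta} reflects a real obstruction.

\begin{thm}[Pinning of narrow cores]\label{t:pin}
Let $d=2$, let Assumptions~\ref{A1} and~\ref{A2} hold, and suppose that $J_\delta(z)\ge \mathsf C_J^{-1}(\delta+|z|)^{-3}$. Let $f\in C^2(\R/\Z)$ be non-constant, constant on two arcs of positive length, and monotone on the two remaining arcs. Put $u_0(x)=f(x_1+x_2)$ and $U(\cdot,0)=\lfloor nu_0\rfloor/n$.

There is $c_0>0$, depending only on the data, such that if
\[
n\e\le c_0\qquad\text{and}\qquad\delta^2\le c_0\frac{\beta\e^2}{nL},
\]
then with probability at least $1-\e$ no jump occurs in $[0,T]$. In contrast, the solution of $(CDD)$ is not constant in time on $[0,T]$ if $\sigma>\|\cI u_0\|_\infty$.
\end{thm}

\subsection{Discussion of results}

\subsubsection{Proof techniques}
We regularise $u$ to a deterministic upper barrier and examine the first time at which $U$ touches it. Before that time, every dislocation lies behind the corresponding level line of the barrier. This information alone bounds the stress on the dislocation that makes contact, and so reduces the many-body problem to the motion of one line over a short time. We dominate this line by a lattice path which evolves as an asymmetric exclusion process. The path is too slow to reach the barrier, so contact is very unlikely. No information on the law of the full system is needed.

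Several ingredients have earlier sources. The comparison of dislocation systems with viscosity supersolutions comes from \cite{IMR,FIM,MPP}. The use of shrinking discs at points where the gradient vanishes is modelled on \cite{BG,BS}. The correspondence between corner flips and exclusion goes back to Rost \cite{Rost}. It was applied to zero-temperature Ising interfaces in \cite{Spohn,LST,Lacoin}, where the factor $M$ and the splitting of a droplet into separately evolving corners also appear. The new steps are the reduction to one line and the stress estimate which makes this reduction possible.

\subsubsection{Assumptions required and sharpness of estimates}
\paragraph{Core radius.}
For fixed $\beta\e$, Theorem~\ref{t:main} requires $\delta\gg\sqrt{\e L/n}$, while Theorem~\ref{t:pin} gives pinning for $\delta\ll\sqrt{\e/(nL)}$. The threshold is therefore the geometric mean of the lattice spacing $\e$ and the dislocation spacing $1/n$, up to a logarithmic factor. We do not know the threshold when $\beta\e\to0$.

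\paragraph{Line tension.}
Formally, the core energy and the elastic self-energy contribute curvature terms of sizes $1/\beta$ and $\log(1/\delta)/n$. Both are small when $\zeta$ is small, which is why $(CDD)$ is of first order.

\paragraph{Mobility and rate.}
The factor $M$ vanishes for lines parallel to a lattice axis. Such lines have no corners, and the large core energy prevents the nucleation of kink pairs. We have made no attempt to optimise the exponent $\alpha$.

\subsubsection{Convergence corollaries}
Let $\e\to0$, $e_0\to0$, $\zeta\to0$ and $\beta\e\to b\in[0,b_0]$. By Theorem~\ref{t:main} and Lemma~\ref{l:visc}, $U$ converges uniformly, in probability, to the solution of $(CDD)$ with velocity law $v_b$. We single out three cases.
\begin{enumerate}
\item \emph{Curved dislocations with linear mobility.} If $d=2$ and $b=0$, the limit is $\partial_tu=M(\nabla u)(\sigma+\cI u)$. An admissible choice is $n=\beta=\e^{-1/2}$ and $\delta=\e^{3/5}$.
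\item \emph{Curved dislocations with nonlinear mobility.} If $d=2$ and $b>0$, the condition $\zeta\to0$ reads
\[
\log\frac1\delta\ll n\ll\frac1{\e L},\qquad\sqrt{\frac{\e L}n}\ll\delta\ll1 .
\]
For Arrhenius rates the limit is $\partial_tu=\frac2bM(\nabla u)\sinh\big(\frac b2(\sigma+\cI u)\big)$.
\item \emph{Straight dislocations with atomic cores.} If $d=1$ and $\delta=\e$, the condition $\zeta\to0$ reads $1\ll n\ll\beta/L$. For $b=0$ the limit is $\partial_tu=|\partial_xu|(\sigma+\cI u)$. This is the integrated form of Head's equation \cite{Head} for the signed density $\partial_xu$, which was analysed in \cite{BKM}.
\end{enumerate}

\subsubsection{Scientific and mathematical context}
\paragraph{Stochastic models.}
The closest earlier works are \cite{HMP} and \cite{HJM}. The simulations in \cite{HJM} indicate that annihilating random walks in one dimension converge to Head's equation. Case~3 above proves this in the range $nL\ll\beta\ll1/\e$ for the model $(RW)$. That model differs from theirs at the atomic scale: its rates come from an energy, it treats coinciding dislocations differently, and it permits creation. Hudson \cite{Hudson} derived a nonlinear mobility law for a fixed number of straight dislocations. Signed Coulomb diffusions in the plane, which also describe straight dislocations, are studied in \cite{MPS,MT}.

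\paragraph{Deterministic models.}
Head's equation was derived from annihilating particles in \cite{MPP} and from the Peierls--Nabarro model in \cite{PS}. For curved dislocations, nonlocal Hamilton--Jacobi equations were obtained by homogenising level-set and phase-field models in \cite{IMR,FIM,MP}. All these works start from an evolution in continuous space in which a mobility law is already prescribed. To our knowledge, Theorem~\ref{t:main} is the first derivation of a continuum equation for interacting curved dislocations from a stochastic lattice model.

\subsubsection{Conclusion and outlook}
Within one slip plane, each of the three open directions of \cite{HMP} now has a quantitative answer. Three problems remain beyond our method. Dislocations on different slip planes interact through a kernel of changing sign, which destroys the comparison argument. A bounded core energy would allow kink pairs to nucleate, and should give a mobility which is positive in all directions. Finally, for $d=1$ the range $\beta\lesssim nL$ is not covered, because thermal fluctuations then bring neighbouring dislocations into contact.

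\subsection{Outline}
Theorem~\ref{t:main} is proved in Section~\ref{s:main}, where the main argument comes first and the auxiliary results follow. Theorem~\ref{t:pin} is proved in Section~\ref{s:pin}. Appendix~\ref{app} collects the facts we use on viscosity solutions and concentration.

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

The substitution $(U,u,\sigma)\mapsto(-U,-u,-\sigma)$ preserves both models, so it suffices to bound $U-u$ from above. We do so with an error $e_0+C\eta$, for a small accuracy parameter $\eta$.

\begin{conv}\label{conv}
The letter $C$ denotes constants which depend only on the data. The letter $K$ denotes constants which are at least $1$ and at most $C(\eta^{-1}e^{b/\eta})^C$. We write $o(1)$ for quantities bounded in absolute value by $K\zeta^{1/4}$.
\end{conv}

The proof uses finitely many inequalities of the forms $o(1)\le1/K$ and $K\le1/\e$. Since $\e\le\zeta$, all of them hold if $\zeta\le C^{-1}(\eta^{-1}e^{b/\eta})^{-C}$ for one large $C$. We choose
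\[
\eta=\zeta^\alpha+\frac b{\alpha\log(1/\zeta)} .
\]
Then $\eta^{-1}e^{b/\eta}\le\zeta^{-2\alpha}$, so the requirement is met if $\alpha$ and $\zeta_0$ are small. This choice of $\eta$ gives the error stated in the theorem.

We study single dislocations over time intervals of length $k=w/\sqrt\zeta$. By \eqref{zeta},
\begin{equation}\label{small}
\frac{\e L}k+nk+\sqrt k+(d-1)\frac k{n\delta^2}=o(1).
\end{equation}

\subsection{Main argument}

We construct $(RW)$ from independent Poisson clocks. Each site carries a $+$ clock and a $-$ clock. Each clock is a Poisson process of points $(t,\omega)\in\R\times(0,\infty)$ with intensity $(\beta\e^2)^{-1}dt\,d\omega$, and we call $\omega$ the \emph{mark}. At a $+$ point, $U(x)$ rises from $\ell-\frac1n$ to $\ell$ if $\omega\le\cR(g_\ell(x))$. At a $-$ point, it drops from $\ell$ to $\ell-\frac1n$ if $\omega\le\cR(-g_\ell(x))$. Paths are right-continuous.

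The following definition describes a dislocation which keeps up with a front that moves too fast for it. The constant $C_*$ is fixed in Lemma~\ref{l:stress}.

\begin{defn}\label{d:test}
A \emph{test} consists of deterministic times $0\le t_1<t_0\le T+1$, a site $x_0$, a unit vector $\nu$, a vector $p=|p|\nu$, numbers $V,\tau,\theta$, and a function $\psi:\R^d\to\R$, such that:
\begin{enumerate}[label=(T\arabic*)]\itemsep0pt
\item $|\tau|\le C/\eta$, $|V|\le K$, $1/K\le\theta\le1$ and $V\ge M(\nu)v_b(\tau)+\theta$;
\item $\psi(z)\le p\cdot z+3|z|^2/\eta$, and $|p|$, $\sup|\psi|$ and $\operatorname{Lip}\psi$ are at most $3/\eta$;
\item either $\tau\ge\sigma+C_*/\eta$, or else $|p|\ge1/K$ and, for some $\rho\in[1/K,1/2]$,
\[
\tau\ge\sigma+\int_{|z|>\rho}j\psi\,dz+C_*\rho/\eta .
\]
\end{enumerate}
Put $a(x,t)=\nu\cdot(x-x_0)+V(t-t_0)$. We say that $U$ \emph{crosses} the test if there are a level $\ell$ and a time $t_*\in(t_0-\e,t_0]$ with $t_*>t_1$ and $U(x_0,t_*)\ge\ell$, such that for all $x\in\e\Z^d$ and $\max(t_1,t_0-k)\le t<t_*$:
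\begin{enumerate}[label=(C\arabic*)]\itemsep0pt
\item $U(x,t)\ge\ell$ implies $a(x,t)\ge-K(|x-x_0|^2+k^2+\e)$;
\item $U(x,t)\le\ell+\psi(x-x_0)+Kk$;
\item if $t_1>t_0-k$ and $|x-x_0|^2\le k$, then $U(x,t_1)<\ell$.
\end{enumerate}
\end{defn}

Let $\Omega_0$ be the event that no clock has a point with $t\in[0,T+1]$ and $\omega\le e^{Cb/\eta-\gamma}$, where $C$ is the constant in (T1). The expected number of such points is at most $K\e^{-4}e^{-\gamma}$. Hence $\mathbb P(\Omega_0)\ge1-\e^2$ by Assumption~\ref{A2}.

\begin{lem}[No crossing]\label{l:cross}
For every test, the probability that $\Omega_0$ holds and $U$ crosses the test is at most $\e^{10}$.
\end{lem}

The second lemma is a rough bound on the speed of dislocations. We need it where the barrier is almost flat.

\begin{lem}[Shrinking discs]\label{l:disc}
Let $V_0=1+v_b(|\sigma|+C_*/\eta)$. Fix $x_1\in\R^d$, $t_1\in[0,T]$, $h\in\R$ and $k_0\in[1/K,1/2]$, and put
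\[
\Psi(x,t)=h+\frac2\eta\big(\dist(x,x_1+\Z^d)-r(t)\big)_+^2,\qquad r(t)=V_0\big(2k_0-(t-t_1)\big).
\]
The probability that $\Omega_0$ holds, that $U(\cdot,t_1)\le\Psi(\cdot,t_1)-1/K$, and that $U\ge\Psi$ somewhere in $\Lambda_\e\times[t_1,t_1+k_0]$, is at most $\e^6$.
\end{lem}

Granting these two lemmas, we prove the theorem.

\medskip\noindent\emph{The barrier.}
Let $C_0\geq1$ be a Lipschitz constant for $u$ on $\R^d\times[0,\infty)$, and define
\[
\Phi(x,t)=e_0+C_1\eta+\eta t+\min_{y\in\R^d,\ s\ge0}\Big\{u(y,s)+\frac{|x-y|^2+|t+3C_0\eta-s|^2}{2\eta}\Big\}.
\]
Every minimiser lies within distance $2C_0\eta$ of $(x,t+3C_0\eta)$, so it has $s>0$. The function $\Phi$ is periodic in $x$ and $C$-Lipschitz. If $C_1$ is large, then
\begin{equation}\label{slack}
U(\cdot,0)\le\Phi(\cdot,0)-\eta,\qquad\Phi\le u+e_0+C\eta\quad\text{for }t\le T .
\end{equation}
It remains to show that $U<\Phi$ on $\Lambda_\e\times[0,T]$ with probability at least $1-\e/2$.

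For each $x_0\in\Lambda_\e$ and $t_0\in\e\N\cap(0,T+\e]$, fix a minimiser $(y,s)$ and put
\[
p=\frac{x_0-y}\eta,\qquad q=\eta+\frac{t_0+3C_0\eta-s}\eta,\qquad\psi(z)=\Phi(x_0+z,t_0)-\Phi(x_0,t_0).
\]
Then $|p|+|q|\le C$. Using $(y,s)$ as a competitor at other points gives
\begin{equation}\label{parab}
\Phi(x,t)-\Phi(x_0,t_0)\le p\cdot(x-x_0)+q(t-t_0)+\frac{|x-x_0|^2+|t-t_0|^2}{2\eta},
\end{equation}
so (T2) holds. Put $\tilde\psi(z)=u(y+z,s)-u(y,s)$. The competitor $(y+z,s)$ shows that $\psi\le\tilde\psi$ and $\tilde\psi(z)\ge p\cdot z-|z|^2/(2\eta)$.

As $j$ is even, it follows that $\int_{|z|>\rho}j\psi\le C/\eta$ and $\int_{|z|>\rho}j\tilde\psi\ge-C/\eta$, uniformly in $\rho\in(0,1)$. So we can choose $\tau_0$ with
\[
\sigma+\int_{|z|>\rho}j\psi\,dz\le\tau_0\le\sigma+\int_{|z|>\rho}j\tilde\psi\,dz,\qquad|\tau_0|\le C/\eta .
\]
At $(y,s)$ the solution $u$ is touched from below by a paraboloid with gradient $p$ and time derivative $q-\eta$. Since $u$ is a supersolution and $v_b$ is non-decreasing,
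\[
q-\eta\ge M(p)\,v_b(\tau_0-C\rho/\eta).
\]
By \eqref{rate}, $v_b$ is $K$-Lipschitz on $[-C/\eta,C/\eta]$. We may therefore fix $\rho=1/K$ so small that $\tau:=\tau_0+C_*\rho/\eta$ satisfies
\begin{equation}\label{super}
q\ge M(p)\,v_b(\tau)+\tfrac34\eta .
\end{equation}

\noindent\emph{First contact.}
Suppose that $U\ge\Phi$ somewhere in $\Lambda_\e\times[0,T]$, and let $t_*>0$ be the first time at which this happens. Choose $x_0$ with $\ell:=U(x_0,t_*)\ge\Phi(x_0,t_*)$, and let $t_0$ be the first multiple of $\e$ with $t_0\geq t_*$. Then
\begin{equation}\label{first}
\ell\ge\Phi(x_0,t_0)-C\e,\qquad U(\cdot,t)<\Phi(\cdot,t)\quad\text{for }t<t_* .
\end{equation}
Choose $k_0=1/K$ and then $p_0=1/K$ so small that
\begin{equation}\label{k0}
\frac{8V_0^2k_0}\eta\le\frac\eta{32},\qquad p_0^2\le\frac{k_0}{16},\qquad p_0\,v_b(C/\eta)\le\frac\eta4 .
\end{equation}
We distinguish two cases for the vector $p$ attached to $(x_0,t_0)$.

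\medskip\noindent\emph{Contact at a point with $|p|\ge p_0$.}
Take $t_1=0$, $\nu=p/|p|$, $V=q/|p|$ and $\theta=\eta/C$. Since $M$ is positively homogeneous of degree one, \eqref{super} shows that these choices define a test.

Condition (C1) follows from \eqref{first} and \eqref{parab} after division by $|p|$. Condition (C2) follows from \eqref{first} and the Lipschitz continuity of $\Phi$ in time. If $t_0<k$ and $|x-x_0|^2\le k$, then \eqref{slack} gives $U(x,0)\le\ell+C\sqrt k-\eta<\ell$, which is (C3). Hence $U$ crosses this test.

\medskip\noindent\emph{Contact at a point with $|p|<p_0$.}
Here \eqref{super} and \eqref{k0} give $q\ge\eta/2$. Put $t_1=(t_0-k_0)_+$. We apply \eqref{parab} at time $t_1$, together with \eqref{first} if $t_1>0$ and \eqref{slack} if $t_1=0$. This yields
\[
U(x,t_1)\le\Phi(x_0,t_0)-\frac{\eta k_0}4+p_0|x-x_0|+\frac{|x-x_0|^2}{2\eta}.
\]
With $r_0=2V_0k_0$, the last two terms add up to at most
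\[
\frac{\eta p_0^2}2+\frac{2r_0^2}\eta+\frac2\eta(|x-x_0|-r_0)_+^2\le\frac{\eta k_0}{16}+\frac2\eta(|x-x_0|-r_0)_+^2 .
\]
Let $\Psi$ be as in Lemma~\ref{l:disc}, with $x_1=x_0$ and $h=\Phi(x_0,t_0)-\eta k_0/8$. Since $U$ is periodic, we have shown that $U(\cdot,t_1)\le\Psi(\cdot,t_1)-\eta k_0/16$. On the other hand, $U(x_0,t_*)=\ell>h=\Psi(x_0,t_*)$ by \eqref{first}. So, on $\Omega_0$, the event of Lemma~\ref{l:disc} occurs.

\medskip
In both cases the test, or the function $\Psi$, depends only on $(x_0,t_0)$. There are at most $C\e^{-3}$ such pairs. The probability of a contact is thus at most $\e^2+C\e^{-3}\e^6\le\e/2$, which proves Theorem~\ref{t:main}.\qed

\subsection{Proofs of auxiliary results}

\subsubsection{Proof of Lemma~\ref{l:disc}}
Let $t_*>t_1$ be the first time at which $U\ge\Psi$ at some site $x_0$. Put $\ell=U(x_0,t_*)$, and let $t_0$ be the first multiple of $\e$ with $t_0\ge t_*$. Replace $x_1$ by its periodic copy nearest to $x_0$. Take
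\[
\nu=\frac{x_0-x_1}{|x_0-x_1|},\quad V=V_0,\quad\theta=1,\quad\tau=|\sigma|+\frac{C_*}\eta,\quad\psi(z)=\Psi(x_0+z,t_0)-\Psi(x_0,t_0),
\]
with an arbitrary fixed $\nu$ if $x_0=x_1$. The squared distance to a ball is $C^{1,1}$, with Hessian at most $2$. Hence (T2) holds with $p=\frac4\eta(|x_0-x_1|-r(t_0))_+\nu$. Since $M(\nu)\le1$, we have defined a test.

The function $\Psi$ is $K$-Lipschitz, so (C2) and (C3) follow as in the main argument. To check (C1), let $t<t_*$ and $U(x,t)\ge\ell$. Then $\Psi(x,t)>\Psi(x_0,t_*)$, and therefore
\[
|x-x_1|>\max\big(|x_0-x_1|,r_1\big)+V_0(t_*-t),\qquad r_1:=V_0k_0\le r(t_*).
\]
The point $y=x_0-\frac{r_1}2\nu$ satisfies $|y-x_1|+\frac{r_1}2\le\max(|x_0-x_1|,r_1)$. It follows that
\[
\frac{r_1}2+V_0(t_*-t)<|x-y|\le\frac{r_1}2+\nu\cdot(x-x_0)+\frac{|x-x_0|^2}{r_1},
\]
which gives (C1). So $U$ crosses one of at most $C\e^{-3}$ deterministic tests, and Lemma~\ref{l:cross} concludes the proof.\qed

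\subsubsection{Proof of Lemma~\ref{l:cross}}
We need two further lemmas. The first bounds the force on the dislocation at level $\ell$.

\begin{lem}[Stress estimate]\label{l:stress}
There is a constant $C_*$, depending only on the data, with the following property. Fix a test, and suppose that (C1) and (C2) hold at a time $t\in[t_0-k,t_0]$. Let $x$ be a site with $|x-x_0|^2\le k$ and $|\nu\cdot(x-x_0)|\le Kk$. If $d=1$, suppose also that $U(y,t)<\ell$ whenever $-1/n\le\nu(y-x)<0$. Then $U(x,t)\le\ell$ and $F_\ell(x)\le\tau$.
\end{lem}

The second provides a random set which this dislocation cannot enter. For a set of sites $Q$, let $\partial Q$ consist of those sites of $Q$ which have a neighbour outside $Q$.

\begin{lem}[Protected sets]\label{l:prot}
For every test there are a finite set of sites $Q$ with $x_0\in Q\setminus\partial Q$, and random sets $D(t)\subset\e\Z^d$ for $t\in[t_0-k,t_0]$, as follows. On $Q$ we have $|x-x_0|^2=o(1)k$ and $|\nu\cdot(x-x_0)|\le Kk$. With probability at least $1-\e^{10}$:
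\begin{enumerate}[label=\textup{(D\arabic*)}]\itemsep0pt
\item Each site of $D(t)$ has at most $d$ neighbours outside $D(t)$. A site of $Q$ changes its membership only when exactly $d$ of its neighbours are outside $D$. In that case it leaves $D$ at its $+$ points with $\omega\le\cR(b\tau)$, and it joins $D$ at its $-$ points with $\omega\le\cR(-b\tau)$.
\item $x_0\in D(t)$ for all $t\in[t_0-\e,t_0]$.
\item If $x\in D(t)\cap Q$, and if $t=t_0-k$ or $x\in\partial Q$, then $a(x,t)\le-\theta k/8$.
\end{enumerate}
For $d=1$, $D(t)$ is a half-line in the direction $-\nu$, and $Q=\{|x-x_0|\le K'k\}$ with $K'\ge2|V|+4$.
\end{lem}

Suppose that $\Omega_0$ and (D1)--(D3) hold, and that $U$ crosses the test. Put $A(t)=\{U(\cdot,t)\ge\ell\}$. We claim that
\begin{equation}\label{disj}
A(t)\cap D(t)\cap Q=\emptyset\qquad\text{for }\max(t_1,t_0-k)\le t<t_* .
\end{equation}
By (C1), $a\ge-o(1)k$ on $A(t)\cap Q$. Hence (D3) excludes points of $\partial Q$ from the intersection at all these times. Together with (C3), it also gives \eqref{disj} at the initial time.

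Only finitely many clock points change $U$ or $D\cap Q$, so we can argue by induction over them. Let $x\in Q\setminus\partial Q$, and suppose that \eqref{disj} holds just before a clock point at $x$. Then $N_\ell(x)$ is at most the number of neighbours of $x$ outside $D$. There are two ways in which \eqref{disj} could be lost: $x\in D$ enters $A$, or $x$ joins $D$.

In both situations Lemma~\ref{l:stress} applies at $x$. For $d=1$ we have to check its extra hypothesis. Sites of $Q$ behind $x$ lie in $D$, and hence not in $A$. A site $y\notin Q$ behind $x$ and within distance $1/n$ has $a(y,t)\le-\frac12|y-x_0|$ and $4k\le|y-x_0|\le2/n$, so $y\notin A$ by (C1). Thus $U(x)\le\ell$ and $F_\ell(x)\le\tau$.
\begin{itemize}
\item Suppose that $x\in D$ and that $U(x)$ rises to $\ell$. By (D1), $N_\ell(x)\le d$. If $N_\ell(x)<d$, then \eqref{gain} and \eqref{rate} give $\omega\le\cR(b\tau-2\gamma)\le e^{b\tau/2-\gamma}$, which $\Omega_0$ excludes. So $N_\ell(x)=d$ and $\omega\le\cR(b\tau)$. By (D1), $x$ leaves $D$ at the same instant.
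\item Suppose that $x$ joins $D$. Then $N_\ell(x)\le d$, so $g_\ell(x)\le b\tau$ and $\omega\le\cR(-b\tau)\le\cR(-g_\ell(x))$. If $U(x)=\ell$, it therefore drops below $\ell$ at the same instant.
\end{itemize}
This proves \eqref{disj}. The induction step uses only the state before the clock point, so it also applies to $x_0$ at time $t_*$. Hence $x_0\notin A(t_*)\cap D(t_*)$. This contradicts (D2) and $U(x_0,t_*)\ge\ell$.\qed

\subsubsection{Proof of Lemma~\ref{l:stress}}
We omit the time variable. Since $J_\delta$ is even,
\[
F_\ell(x)=\sigma+\frac{\e^d}2\sum_zJ_\delta(z)Z(z),\qquad Z(z):=U(x+z)+U(x-z)-2\ell+\frac1n .
\]
Conditions (C2) and (T2), together with $p=|p|\nu$, give
\begin{equation}\label{loc}
U(x+z)-\ell\le p\cdot z+6|z|^2/\eta+Kk .
\end{equation}
We split the sum according to the size of $|z|$.

\medskip\noindent\emph{The dislocation itself: $|z|\le\rho_1:=\eta/(6n)$.}
By \eqref{small}, the right-hand side of \eqref{loc} is less than $1/n$. Hence $U(x\pm z)\le\ell$, and in particular $U(x)\le\ell$. So $Z(z)\le1/n$, and $Z(z)\le0$ unless $U(x+z)=U(x-z)=\ell$. For $d=1$ this last case is excluded by hypothesis. For $d=2$, by (C1), it implies
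\[
|\nu\cdot z|\le K(k+|z|^2).
\]
For $r\ge\e$, at most $K\e^{-2}(k+r^2)r$ sites with $|z|\le r$ satisfy this inequality. Summing over $r=\delta,2\delta,4\delta,\dots$ and using Assumption~\ref{A1}, we find that this range contributes at most
\[
\frac Kn\Big(\frac k{\delta^2}+\log\frac2\delta\Big)=o(1).
\]

\noindent\emph{A general bound at larger distances.}
By \eqref{loc}, $Z(z)\le12|z|^2/\eta+2/n$. So any range $r<|z|\le\rho$ contributes at most
\begin{equation}\label{mid}
C\frac\rho\eta+\frac C{nr}.
\end{equation}
By (C2) and (T2), $U(x+z)-\ell+\frac1{2n}\le\psi(z)+o(1)$. If $\rho\ge1/K$, then Assumption~\ref{A1} and a Riemann sum estimate show that the range $|z|>\rho$ contributes at most
\begin{equation}\label{far}
\int_{|z|>\rho}j\psi\,dz+o(1).
\end{equation}
With $r=\rho_1$ and $\rho=1/2$ we obtain $F_\ell(x)\le\sigma+C/\eta$. This settles the first alternative in (T3), provided that $C_*$ is large.

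\medskip\noindent\emph{The neighbouring dislocations.}
In the second alternative we use \eqref{mid} with $r=B/n$, where $B=\eta/\rho\le K$ is increased to $1$ if it is smaller. Then \eqref{mid} is at most $C\rho/\eta$, and only the range $\rho_1<|z|\le B/n$ remains.

In this range the forces from the two sides almost cancel. Since $n(U-\ell)$ is an integer, \eqref{loc} gives $n(U(x\pm z)-\ell)\le\lfloor\pm np\cdot z+\xi\rfloor$, where $\xi=6B^2/(\eta n)+Knk=o(1)$. Therefore
\[
nZ(z)\le\lfloor np\cdot z+\xi\rfloor+\lfloor-np\cdot z+\xi\rfloor+1=\mathbf 1\{\dist(np\cdot z,\Z)\le\xi\}.
\]
As $1/K\le|p|\le K$, the points $|z|\le B/n$ at which the right-hand side is nonzero lie in at most $K$ slabs of width $K\xi/n$. There are at most $K\e^{-d}(\xi+n\e)n^{-d}$ such sites, and $J_\delta\le Kn^{d+1}$ on the range considered. The contribution is thus at most $K(\xi+n\e)=o(1)$.

Altogether, $F_\ell(x)\le\sigma+\int_{|z|>\rho}j\psi\,dz+C\rho/\eta+o(1)$. This is at most $\tau$ if $C_*$ is large.\qed

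\subsubsection{Proof of Lemma~\ref{l:prot}}
Put
\[
c_\pm=\cR(\pm b\tau),\qquad m=k/\e,\qquad S=m/b .
\]
Then $c_\pm\le K$ and $|c_+-c_-|\le Kb$. In the time unit $\beta\e^2$ of the clocks, the interval $[t_0-k,t_0]$ has length $S\le\e^{-2}$.

The sets $Q$ below have diameter $o(1)$, so their sites carry independent clocks. We drive $D$ by these clocks in $Q$ and by independent auxiliary clocks elsewhere.

\medskip\noindent\emph{Straight dislocations.}
Let $D(t)=\{\nu(x-x_0)<P(t)\}$ evolve by the rule in (D1), where $P(t_0-k)$ is the largest multiple of $\e$ not exceeding $(V-\theta/4)k$. Then $P$ is a random walk with drift $-v_b(\tau)$. By \eqref{freed}, with probability at least $1-\e^{10}$ it deviates from its mean by at most $K\e(\sqrt{SL}+L)=o(1)k$.

On this event, (T1) gives $P(t)\ge\frac34\theta k-o(1)k>0$ for $t\in[t_0-\e,t_0]$, which is (D2). Since $|P|\le Kk$, condition (D3) holds for $Q=\{|x-x_0|\le K'k\}$ with $K'$ large.

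\medskip
For $d=2$ we use the \emph{corner-flip process} $H(i,s)$, $i\in\Z$, $s\ge0$. Its increments $H(i+1,s)-H(i,s)$ equal $\pm1$. Each local minimum rises by $2$ at rate $c_+$, and each local maximum drops by $2$ at rate $c_-$. The increments form an asymmetric simple exclusion process. In the basic coupling, which attaches common clocks to each $i$, ordered height functions of equal parity stay ordered.

\begin{lem}[Speed of a lattice path]\label{l:asep}
Let $d=2$. There is an integer $W$ with $m\le W\le K(m+\sqrt{SL})$ such that each of the following holds with probability at least $1-\e^{20}$.
\begin{enumerate}[label=\textup{(\alph*)}]\itemsep0pt
\item If $H(\cdot,0)$ is affine on $[-W,W]$, then $H(0,s)=H(0,0)$ for all $s\le S$.
\item If $|\lambda|\le1$ and $|H(i,0)-h-\lambda i|\le2$ for $|i|\le W$, then
\[
\sup_{s\le S}\Big|H(0,s)-h-\tfrac12(c_+-c_-)(1-\lambda^2)s\Big|=o(1)m .
\]
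\end{enumerate}
\end{lem}

We prove this lemma in the next subsection. Note that
\begin{equation}\label{flat}
(\e W)^2\le K(k^2+kL/\beta)=o(1)k .
\end{equation}

\noindent\emph{Coordinates.}
By lattice symmetry we may assume that $0\le\nu_1\le\nu_2$. Write $x=x_0+\e(y_1,y_2)$, and put
\[
i=y_1-y_2,\qquad y_*=-(y_1+y_2),\qquad\lambda=\frac{\nu_1-\nu_2}{\nu_1+\nu_2},\qquad\e_*=\frac\e2(\nu_1+\nu_2).
\]
Then $\nu\cdot(x-x_0)=\e_*(\lambda i-y_*)$. A height function with $H(i)\equiv i\pmod2$ defines the staircase
\[
D=\{y_*>H(i)\}=\{\nu\cdot(x-x_0)<P(i)\},\qquad P(i):=\e_*\big(\lambda i-H(i)\big).
\]
A site of $D$ has at most two neighbours outside $D$. The sites with exactly two such neighbours correspond to the local extrema of $H$. So the rule in (D1) turns $H$ into the corner-flip process. In macroscopic units, the speed in Lemma~\ref{l:asep}(b) is
\[
\frac{\e_*}{\beta\e^2}\cdot\frac12(c_+-c_-)(1-\lambda^2)=\frac{\nu_1\nu_2}{\nu_1+\nu_2}\,v_b(\tau)=M(\nu)v_b(\tau).
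\]
Put $\mu=\theta m/(K_1W)$, where $K_1\ge16$ is so large that $\mu|v_b(\tau)|\le\theta/2$.

\medskip\noindent\emph{Directions away from the axes: $|\lambda|+\mu\le1$.}
Let $H(i,0)$ be the smallest integer with the parity of $i$ which is at least
\begin{equation}\label{prof}
-\frac{(V-\theta/4)k}{\e_*}+\lambda i+\mu(|i|-W)_+ .
\end{equation}
This is an admissible height function, because \eqref{prof} is $1$-Lipschitz. At time $t_0-k$ we then have $a\le-\theta k/4$ on $D$. By Lemma~\ref{l:asep}(b) and (T1),
\[
P(0,t)\ge(V-\theta/4)k-M(\nu)v_b(\tau)k-o(1)k>0\qquad\text{for }t\in[t_0-\e,t_0],
\]
which is (D2).

The profile \eqref{prof} is the maximum of three affine functions with slopes in $[-1,1]$. We compare $H$ with the three corresponding processes, and apply Lemma~\ref{l:asep}(b) to each of them in every column $|i|\le1/\e$. With probability at least $1-\e^{15}$ this gives
\begin{equation}\label{upper}
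P(i,t)\le Kk-\e_*\mu(|i|-W)_+\qquad\text{for }|i|\le1/\e,\ t\in[t_0-k,t_0].
\end{equation}
Let $Q=\{|i|\le W_1,\ |\nu\cdot(x-x_0)|\le K_2k\}$, where $W_1=\lceil K_3W\rceil$ and $K_2,K_3$ are large. We check (D3) on each side of $Q$.
\begin{itemize}\itemsep0pt
\item The side where $\nu\cdot(x-x_0)$ is largest never meets $D$, by \eqref{upper}.
\item On the opposite side, $a\le-K_2k+\e+|V|k\le-\theta k/8$.
\item On the sides $|i|=W_1$, \eqref{upper} and $\e_*\mu W\ge\theta k/(2K_1)$ give $a\le-\theta k/8$ on $D$.
\end{itemize}
Finally, $|x-x_0|\le K\e W$ on $Q$, so $|x-x_0|^2=o(1)k$ by \eqref{flat}.

\medskip\noindent\emph{Directions close to an axis: $|\lambda|+\mu>1$.}
Now $M(\nu)\le\nu_1\le\mu$ and $\nu_2\ge1/2$, so $V\ge\theta/2$. Let $D^+$ and $D^-$ evolve by the rule in (D1), with the same clocks, from the quadrants
\[
D^\pm(t_0-k)=\{\pm y_1\le W+3,\ y_2\le0\}.
\]
Each of them is a staircase, after a reflection in the case of $D^-$. Each stays inside its initial quadrant, by comparison with the two half-planes that bound it, which do not move.

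By Lemma~\ref{l:asep}(a), with probability at least $1-2\e^{20}$ the site $(y_1,y_2)=(\pm2,0)$ never leaves $D^\pm$. Then $D^\pm(t)\supset\{\pm y_1\le2,\ y_2\le0\}$ at all times. On this event, $D:=D^+\cap D^-$ coincides with $D^+$ on $\{y_1\ge-2\}$ and with $D^-$ on $\{y_1\le2\}$. This gives (D1) and (D2).

Let $Q=\{|y_1|\le W+4,\ -K_2m\le y_2\le1\}$ with $K_2$ large. On $Q$ we have $\e|\nu_1y_1|\le2\e\mu W\le\theta k/8$. Hence $a\le\theta k/8-Vk\le-\theta k/8$ on $D\cap Q$ at time $t_0-k$. The top and the two lateral sides of $Q$ never meet $D$. On the bottom side, $a\le-\theta k/8$ because $K_2$ is large. This is (D3), and the bounds on the size of $Q$ follow from \eqref{flat}.\qed

\subsubsection{Proof of Lemma~\ref{l:asep}}
Let $W=\lceil K_4(m+\sqrt{SL})\rceil$ with $K_4$ large. By \eqref{small} and \eqref{flat}, $m\ge L$ and $W\le1/\e$.

\medskip\noindent\emph{Localisation.}
We first show that two processes in the basic coupling which agree on $[-W,W]$ at time $0$ agree at $i=0$ up to time $S$, with probability at least $1-\e^{25}$.

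We pass from one initial state to the other by changing the increments outside $[-W,W]$ one at a time, keeping the heights on $[-W,W]$ fixed. Almost surely, only finitely many increments influence $H(0,\cdot)$ up to time $S$. Two consecutive states differ by $\pm2$ on a half-line. The coupling preserves this form, and the endpoint of the half-line is a second-class particle. It jumps to the left and to the right, each with a rate in $\{c_+,c_-\}$. Its drift is thus at most $Kb$, and its total jump rate is at most $K$.

By \eqref{freed}, and since $KbS=Km\le W/2$, it travels a distance $y\ge W$ before time $S$ with probability at most
\[
2\exp\Big(-\frac{y^2}{K(S+y)}\Big)\le\e^{30y/W}.
\]
Summing over the starting positions proves the claim. Since an affine height function never moves, this also proves (a).

\medskip\noindent\emph{The stationary process.}
Let $\tilde H$ start from $\tilde H(0,0)=H(0,0)$, with independent increments of mean $\lambda$. The increments then have this law at all times \cite{Liggett}. Put $\chi(i)=(W-|i|)_+/W^2$, so that $\sum_i\chi(i)=1$. Let $I(i,s)$ be the indicator that $\tilde H(\cdot,s)$ has a local extremum at $i$; its mean is $\frac12(1-\lambda^2)$. By \eqref{mcd}, at each fixed time $s$,
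\begin{equation}\label{good}
\begin{gathered}
\max_{|i|\le W}|\tilde H(i,s)-\tilde H(0,s)-\lambda i|\le K\sqrt{LW},\\
\Big|\sum_i\chi(i)I(i,s)-\frac{1-\lambda^2}2\Big|\le K\sqrt{L/W},
\end{gathered}
\end{equation}
with probability at least $1-\e^{40}$.

A state which violates \eqref{good} persists on $[-W,W]$ for a time $1/(KW)$ with probability at least $1/2$. The expected time spent in such states before $S+1$ is at most $(S+1)\e^{40}$. By the strong Markov property, \eqref{good} therefore holds for all $s\le S$ simultaneously, with probability at least $1-\e^{30}$.

The drift of $\tilde H(i)$ is $\frac12(c_++c_-)\Delta\tilde H(i)+(c_+-c_-)I(i)$, where $\Delta$ is the discrete Laplacian. After summation by parts, the drift of $X=\sum_i\chi(i)\tilde H(i)$ is
\[
\frac{c_++c_-}2\cdot\frac{\tilde H(W)+\tilde H(-W)-2\tilde H(0)}{W^2}+(c_+-c_-)\sum_i\chi(i)I(i).
\]
Under \eqref{good}, its integral over $[0,s]$ differs from $\frac12(c_+-c_-)(1-\lambda^2)s$ by at most
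\[
K\frac S{W^2}\sqrt{LW}+Km\sqrt{L/W}\le K\sqrt{LW}.
\]
The martingale part of $X$ has jumps of size at most $2/W$, and predictable quadratic variation at most $KS/W\le KW$. By \eqref{freed}, it stays below $K\sqrt{LW}$ in absolute value with probability at least $1-\e^{30}$. Also $|X-\tilde H(0)|\le K\sqrt{LW}$ by \eqref{good}. Hence $\tilde H$ satisfies the estimate in (b) with error $K\sqrt{LW}$.

\medskip\noindent\emph{Conclusion.}
Outside $[-W,W]$, replace the initial increments of $H$ by those of $\tilde H$. By localisation, this leaves $H(0,\cdot)$ unchanged with probability at least $1-\e^{25}$. Under \eqref{good}, the new initial state is uniformly within $K\sqrt{LW}$ of $\tilde H(\cdot,0)$. The basic coupling preserves this bound. Finally, $m=\zeta^{-1/2}Lb^{-1/3}$, and so
\[
\frac{LW}{m^2}\le K\Big(\frac Lm+\Big(\frac{L^3}{bm^3}\Big)^{1/2}\Big)\le K\zeta^{1/2}.
\]
Thus $K\sqrt{LW}=o(1)m$, which proves (b).\qed

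\section{Proof of Theorem~\ref{t:pin}}\label{s:pin}

We show that every jump out of the initial configuration has a very small rate. Here $c>0$ denotes small constants which depend only on the data. If $c_0$ is small, the hypotheses imply $2\delta\le c/n$.

Consider the upward jump at $x$, to the level $\ell=U(x)+\frac1n$, and define $Z$ as in the proof of Lemma~\ref{l:stress}. For $|z|\le c/n$ we have $U(x\pm z)\le\ell$. In the variable $x_1+x_2$, the set $\{U<\ell\}$ is an arc, or the whole circle. It contains $x$, and it contains the arc of fixed length on which $f$ is minimal. So at most one of the two values $U(x\pm z)$ equals $\ell$. This gives $Z(z)\le0$ for $|z|\le c/n$, and also $N_\ell(x)\le2$.

If $z_1+z_2=0$, then $Z(z)=-1/n$. At least $c\delta/\e$ such sites satisfy $0<|z|\le2\delta$, and at each of them $J_\delta\ge c\delta^{-3}$.

For $|z|>c/n$ we use $U\le u_0$ and $\ell>u_0(x)$ to obtain $Z(z)\le C\min(|z|^2,1)+1/n$. This range contributes at most $C$ to $F_\ell(x)$. Therefore
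\[
g_\ell(x)\le b\Big(C-\frac{c\,\e}{n\delta^2}\Big)\le C-\frac{cL}{c_0}.
\]
For the downward jump, with $\ell=U(x)$, the same argument applies with all inequalities reversed and with the arc on which $f$ is maximal. It gives the same upper bound for $-g_\ell(x)$.

By \eqref{rate}, the total jump rate of the initial configuration is at most $C\e^{-4}\e^{c/(2c_0)}$. This is at most $\e/T$ if $c_0$ is small, which proves the first assertion.

If the solution of $(CDD)$ were constant in time, then $M(\nabla u_0)\,v_b(\sigma+\cI u_0)$ would vanish identically. For $\sigma>\|\cI u_0\|_\infty$ it is positive wherever $f'\ne0$.\qed

\appendix
\section{Viscosity solutions and concentration inequalities}\label{app}

\paragraph{Viscosity solutions.}
Let $u$ be bounded, lower semicontinuous and periodic in $x$. It is a \emph{supersolution} of $(CDD)$ if the following holds. Whenever $\varphi\in C^2$ and $u-\varphi$ has a global minimum at a point $(x,t)$ with $t>0$, we have at this point, for all $\rho\in(0,1)$,
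\begin{multline*}
\partial_t\varphi\ge M(\nabla\varphi)\,v_b\Big(\sigma+\int_{|z|\le\rho}j(z)\big(\varphi(x+z,t)-\varphi(x,t)-\nabla\varphi\cdot z\big)\,dz\\
+\int_{|z|>\rho}j(z)\big(u(x+z,t)-u(x,t)\big)\,dz\Big).
\end{multline*}
Subsolutions are defined symmetrically, and a solution is both. The next lemma is standard for such equations \cite{Imbert,IMR,BKM}. We recall the argument because $v_b$ need not be globally Lipschitz.

\begin{lem}\label{l:visc}
For $b\in[0,b_0]$ and $u_0\in C^2(\T^d)$, $(CDD)$ has a unique solution with initial datum $u_0$. It is Lipschitz in $(x,t)$, with a constant depending only on the data. It depends continuously on $b$, locally uniformly in $(x,t)$.
\end{lem}

\begin{proof}
Suppose that a subsolution $u$ and a supersolution $u'$ are ordered initially but not at some later time. For small $\lambda,\eta>0$, the function
\[
u(x,t)-u'(y,s)-\frac{|x-y|^2+|t-s|^2}{2\eta}-\lambda t
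\]
then attains its maximum at a point with $t,s>0$. There the integral over $|z|>\rho$ for $u$ is at most the one for $u'$. Uniformly in $\rho$, the former is bounded above and the latter is bounded below. So there are numbers $\tau_\rho$, bounded as $\rho\to0$, such that with $p=(x-y)/\eta$,
\[
\lambda\le M(p)\big[v_b(\tau_\rho+C\rho/\eta)-v_b(\tau_\rho-C\rho/\eta)\big].
\]
Letting $\rho\to0$ gives a contradiction, so the comparison principle holds.

Constants are solutions, and $u_0+Ct$ and $u_0-Ct$ are a supersolution and a subsolution. Perron's method therefore gives a bounded solution. Comparison with its translates in $x$ and $t$ gives the Lipschitz bound. Finally, $v_b$ depends continuously on $b$, locally uniformly in its argument, by \eqref{rate}. The stability of viscosity solutions under uniform limits and uniqueness give the last assertion.
\end{proof}

\paragraph{Concentration.}
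Let $Y$ be a martingale with $Y_0=0$, jumps of size at most $1$, and predictable quadratic variation at most $\Sigma$. Freedman's inequality \cite{Freedman}, in continuous time, states that
\begin{equation}\label{freed}
\mathbb P\Big(\sup_s|Y_s|\ge y\Big)\le2\exp\Big(-\frac{y^2}{2(\Sigma+y)}\Big).
\end{equation}
Let $G$ be a function of independent random variables which changes by at most $a_i$ when the $i$th variable is changed. McDiarmid's inequality \cite{McD} states that
\begin{equation}\label{mcd}
\mathbb P\big(|G-\mathbb EG|\ge y\big)\le2\exp\Big(-\frac{2y^2}{\sum_ia_i^2}\Big).
\end{equation}

\end{document}
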